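\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ud}{\underline d}
\newcommand{\Pbar}{\overline{P^{g-1}_C}}
\newcommand{\SC}{\mathcal S_{\widehat C}}
\newcommand{\BC}{\mathcal B_{\widehat C}}

\title{Torelli's theorem for nodal curves via second fundamental forms}
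\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(C)$ denote the canonical compactified Jacobian of a connected nodal curve $C$ in characteristic zero, with its group action and its theta divisor. Abreu, Pacini and Pagani proved that the differential of any isomorphism $A(C)\cong A(C')$ identifies the canonical models of $C$ and $C'$, the images of their nonseparating nodes, and the branch points of their canonical maps.

We give a short proof of this theorem. The second fundamental forms of the theta divisor along one fibre of the Gauss map determine the corresponding hyperplane section of the canonical model, by the residue theorem and linear algebra. The argument treats linear, nonlinear and hyperelliptic components in the same way, and it does not assume Torelli's theorem for smooth curves.
\end{abstract}

\maketitle
\tableofcontents

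\section{Introduction}

\subsection{History, motivation and goal}

The ground field $k$ is algebraically closed and has characteristic zero. Torelli's theorem recovers a smooth curve from its Jacobian and theta divisor. In Andreotti's proof \cite{And}, the canonical curve is found as the projective dual of a branch divisor attached to the Gauss map.

For a connected nodal curve $C$ of genus $g$, the Jacobian is replaced by Alexeev's stable semi-abelic pair \cite{Ale}
\[
A(C)=\bigl(J(C)\curvearrowright\Pbar,\ \Theta(C)\bigr).
\]
Caporaso and Viviani \cite{CV} determined which stable curves have isomorphic pairs. Recently Abreu, Pacini and Pagani \cite{APP} proved a functorial reconstruction theorem by carrying Andreotti's method over to nodal curves. Their proof computes the branch locus of the normalized Gauss graph, using a general-position theorem for reducible curves and special orientations of the dual graph. That branch locus misses the lines contained in the canonical model. These are classified into four types and recovered by separate incidence arguments.

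The goal of this paper is a simpler proof of the same theorem. We work with one fibre of the Gauss map at a time, and we record the second derivatives of the theta function at its points. This recovers a general hyperplane section of the canonical model, and such a section sees every component, whatever its degree.

\subsection{Overview of the results}

The \emph{canonical triple} $\Can(C)=(\widehat C,\SC,\BC)$ lies in $\PP(T_eJ(C))$. Here $\widehat C$ is the canonical image of $C$, the set $\SC$ is the image of the nonseparating nodes, and $\BC$ is the set of branch points of the canonical map outside $\SC$ (Definition~\ref{def:triple}). The following statement is the main theorem of \cite{APP}, where it is also called Theorem~A.

\begin{thma}[Theorem~\ref{thm:main}]
For connected nodal curves $C$ and $C'$, the rule $(\alpha_G,\alpha_P)\mapsto\PP(d_e\alpha_G)$ defines a natural map
\[
\rho_{C,C'}\colon\Isom_{\mathrm{SSAP}}(A(C),A(C'))\longrightarrow\Isom_{\mathrm{CT}}(\Can(C),\Can(C')).
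\]
\end{thma}

A nonzero section $\omega$ of $\omega_C$ defines a hyperplane $H_\omega\subset T_eJ(C)$. At each smooth point of $\Theta(C)$ with tangent space $H_\omega$, the Hessian of a local equation gives a bilinear form on $H_\omega$. Let $\F_C(\omega)$ be the set of these forms (Definition~\ref{def:II}). The central step is the following.

\begin{thmb}[Theorem~\ref{thm:section}]
Suppose that $C$ has genus at least $2$ and no separating nodes, and that the zeros of $\omega$ are simple and lie in the smooth locus of $C$. Then $\F_C(\omega)$ determines $\widehat C\cap\PP(H_\omega)$.
\end{thmb}

Here is the idea. Each zero $p$ of $\omega$ gives a quadratic form of rank one,
\[
q_p(\eta)=\operatorname{Res}_p(\eta^2/\omega),\qquad \eta\in H^0(C,\omega_C),
\]
which determines the canonical image of $p$. The duals of the forms in $\F_C(\omega)$ are the sums $\sum_{p\in B}q_p$, where $B$ runs over the sets of $g-1$ zeros with independent images. The residue theorem gives $\sum_pq_p=0$, and this identity controls all other linear relations among the $q_p$. One can then read off from the sums first the differences $q_p-q_r$, and then the forms $\pm q_p$ themselves.

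The two marked sets are easier. The points of $\SC$ are the tangent directions of the one-dimensional stabilizers of the action. A point of $\widehat C\setminus\SC$ lies in $\BC$ exactly when $\F_C(\omega)$ contains a degenerate form for a general $\omega$ vanishing at that point.

Besides Riemann--Roch, Bertini's theorem and elementary linear algebra, we use only the standard facts listed in Section~\ref{sec:prelim}. No result of \cite{APP} is used. We do not reprove the other theorems of that paper, on the branch locus, Eulerian components, Torelli equivalence and automorphism groups.

\subsection{Sources of the ideas}

Describing Gauss fibres by subdivisors of a canonical divisor goes back to \cite{And}. The use of the Gauss image to deal with separating nodes is taken from \cite[\S7.2]{APP}, and the link between nodes and orbits of codimension one is from \cite{CV}. The diagonal shape of the Hessian reflects the translation structure of the theta divisor studied by Lie and Wirtinger; see \cite{Lit}, and see \cite{dJ} for the relation between the Hessian and the ramification of the Gauss map.

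That canonical divisors are self-associated is classical \cite{EP}, and their matroids are studied in \cite{GHSV}. Lemma~\ref{lem:independence} is a version of a known fact about self-associated points and self-dual codes; compare \cite[\S7]{EP} and \cite{Ran,RRS}. Lemma~\ref{lem:edges} is modelled on the description of the edges of a matroid polytope in \cite{GGMS}. Closest in spirit are the Tannakian proofs of Torelli's theorem for smooth curves by Weissauer \cite{Wei} and Kr\"amer \cite{Kra}. There the theta divisor corresponds to an exterior power of a standard representation, and a Gauss fibre to its set of weights. Proposition~\ref{prop:linear} may be viewed as an elementary, infinitesimal analogue of passing from these weights to those of the standard representation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Canonical triples}

Let $C$ be a connected nodal curve of arithmetic genus $g$. Put
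\[
V_C:=T_eJ(C)=H^1(C,\mathcal O_C)=H^0(C,\omega_C)^\vee,
\]
with the usual identifications, under which the differential of the Abel map at a smooth point of $C$ is evaluation of sections of $\omega_C$ at that point. Let $\PP_C$ be the space of lines in $V_C$. For a set $S$ of nodes, $C_S$ denotes the normalization of $C$ at $S$.

Normalize $C$ at its separating nodes, and let $C_i$ be the resulting connected components of positive genus. They have no separating nodes. A section of $\omega_C$ has zero residue at each separating node, so $V_C=\bigoplus_iV_{C_i}$. Each $\omega_{C_i}$ is globally generated \cite[Theorem~D]{Cat}, so the canonical maps of the $C_i$ give a morphism $\varphi\colon\coprod_iC_i\to\PP_C$.

\begin{definition}[{\cite[\S3.1]{APP}}]\label{def:triple}
The \emph{canonical triple} $\Can(C)$ consists of the image $\widehat C$ of $\varphi$, the image $\SC$ of the nodes of $\coprod_iC_i$, and the set $\BC$ of points of $\widehat C\setminus\SC$ over which the scheme-theoretic fibre of $\varphi$ is not reduced. We write $\Isom_{\mathrm{CT}}(\Can(C),\Can(C'))$ for the set of projectivities $\PP_C\to\PP_{C'}$ that match the three entries.
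\end{definition}

Thus $\Can(C)$ is the union of the triples $\Can(C_i)$, which lie in the disjoint subspaces $\PP_{C_i}$. If $C_i$ has genus $1$, then $\widehat C_i$ is the point $\PP_{C_i}$ and $\mathcal B_{\widehat C_i}$ is empty.

\subsection{The compactified Jacobian}

An element of $\Isom_{\mathrm{SSAP}}(A(C),A(C'))$ consists of a group isomorphism $\alpha_G\colon J(C)\to J(C')$ and an $\alpha_G$-equivariant isomorphism $\alpha_P$ of the compactified Jacobians with $\alpha_P^*\Theta(C')=\Theta(C)$.

A multidegree $\ud$ on a connected nodal curve $X$ is \emph{stable} if its total degree is $g_X-1$ and $d_Y\ge g_Y$ for every connected subcurve $Y\subsetneq X$. On a disconnected curve, stability is required on each connected component. We use three standard facts. For the first two, see \cite[Facts~1.2.8 and~1.2.10, Corollary~1.3.3]{CV}.

\begin{enumerate}
\item[(J1)] The orbits in $\Pbar$ are the varieties $\Pic^{\ud}(C_S)$ with $\ud$ stable on $C_S$, and $J(C)$ acts on them through the pullback $J(C)\to J(C_S)$. The curve $C_S$ has a stable multidegree if and only if it has no separating nodes. The orbits for which $S$ is the set of separating nodes are the open ones, and they are $J(C)$-torsors. We denote their union by $P_C$.

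\item[(J2)] The Cartier divisor $\Theta(C)$ contains no orbit. We have $A(C)=\prod_iA(C_i)$, and $\Theta(C)$ is the sum of the pullbacks of the $\Theta(C_i)$.

\item[(J3)] Suppose that $C$ has no separating nodes, and let $\theta$ be a local equation of $\Theta(C)$ at a point $L\in P_C$. Then $\theta(L)=0$ if and only if $h^0(L)>0$. If $h^0(L)\ge2$, then $d\theta(L)=0$. If $h^0(L)=1$, then up to a nonzero scalar
\[
d\theta(L)=st\in H^0(C,\omega_C),
\]
where $s$ and $t$ generate $H^0(L)$ and $H^0(\omega_C\otimes L^{-1})$.
\end{enumerate}

We recall the reason for (J3). By construction \cite{Ale}, $\Theta(C)$ is cut out by the determinant of cohomology. Near $L$, the cohomology of a Poincar\'e bundle is computed by a square matrix $M$ of size $h^0(L)$ whose entries vanish at $L$, and one may take $\theta=\det M$. When $h^0(L)=1$, the derivative of $M$ along $\xi\in H^1(\mathcal O_C)$ is the obstruction $\xi\cup s\in H^1(L)$ to deforming $s$. Its Serre pairing with $t$ is $\langle st,\xi\rangle$.

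\begin{remark}
One sometimes gives $\Theta(C)$ the reduced structure instead. On $P_C$ this is the same divisor. Indeed, when $C$ has no separating nodes, the general point of each component of $\Theta(C)$ has $h^0=1$ and comes from an effective divisor on the smooth locus \cite[Theorem~3.1.2 and Proposition~3.2.1]{Cap}, so $st\ne0$ there.
\end{remark}

\section{Self-associated configurations and their bases}

This section is pure linear algebra.

\begin{definition}
Let $H$ be a vector space of dimension $m$. A \emph{self-associated configuration} in $H$ is a family $(v_p)_{p\in Z}$ of $2m$ nonzero vectors that span $H$ and satisfy
\[
\sum_{p\in Z}q_p=0,\qquad\text{where }q_p:=v_p\otimes v_p\in H\otimes H.
\]
We call $B\subset Z$ a \emph{basis} if $(v_p)_{p\in B}$ is a basis of $H$, and we put
\[
Q_B:=\sum_{p\in B}q_p,\qquad \Q:=\{Q_B: B\text{ is a basis}\}.
\]
\end{definition}

\begin{proposition}\label{prop:linear}
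If $m\ge1$, the subset $\Q$ of $H\otimes H$ determines the subset $\{\pm q_p:p\in Z\}$.
\end{proposition}

We prepare the proof with two lemmas. A \emph{circuit} is a minimal subset of $Z$ whose vectors are linearly dependent. Write $p\sim r$ if $p=r$ or some circuit contains both $p$ and $r$. For any finite family of vectors this is an equivalence relation \cite[\S4.1]{Oxl}. We call its classes $Z_j$ the \emph{blocks}.

The linear relations among the $v_p$ are generated by those supported on circuits, so $H$ is the direct sum of the spans of the blocks. Hence $|B\cap Z_j|$ is the same for all bases $B$. Moreover, projecting to one summand gives
\begin{equation}\label{eq:block}
\sum_{p\in Z_j}q_p=0.
\end{equation}
In particular $|Z_j|\ge2$. Call $c\in k^Z$ \emph{balanced} if its entries sum to zero on every block. Writing $\mathbf 1$ for indicator functions, the vectors $\mathbf 1_B-\mathbf 1_{B'}$ for bases $B,B'$ and $\mathbf 1_p-\mathbf 1_r$ for $p\sim r$ are balanced.

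\begin{lemma}\label{lem:independence}
If $c$ is balanced and $\sum_pc_pq_p=0$, then $c=0$.
\end{lemma}

\begin{proof}
Consider the subspaces
\[
E:=\{(\lambda(v_p))_p:\lambda\in H^\vee\},\qquad R:=\Bigl\{(x_p)_p:\sum_px_pv_p=0\Bigr\}
\]
of $k^Z$. Both have dimension $m$. Contracting the identity $\sum q_p=0$ with $\lambda$ shows that $E\subseteq R$, so $E=R$. Contracting $\sum c_pq_p=0$ with $\lambda$ then shows that coordinatewise multiplication by $c$ preserves $R$.

A circuit supports a nonzero relation $x\in R$, unique up to a scalar, and $x$ has no zero entry on that circuit. Since $cx$ is a multiple of $x$, the function $c$ is constant on the circuit. Hence $c$ is constant on each block. As $c$ is balanced and $\operatorname{char}k=0$, it vanishes.
\end{proof}

\begin{lemma}\label{lem:edges}
The set $\Q$ determines the set $\Delta:=\{q_p-q_r:p\sim r,\ p\ne r\}$.
\end{lemma}

\begin{proof}
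Call two distinct elements of $\Q$ \emph{adjacent} if their sum has no other expression, up to order, as a sum of two elements of $\Q$. By Lemma~\ref{lem:independence}, $Q_B$ determines $B$, and $Q_B+Q_{B'}$ determines $\mathbf 1_B+\mathbf 1_{B'}$. We claim that $Q_B$ and $Q_{B'}$ are adjacent if and only if $|B\setminus B'|=1$.

If $|B\setminus B'|=1$, any two bases whose indicator functions add up to $\mathbf 1_B+\mathbf 1_{B'}$ both contain $B\cap B'$, and each contains one of the two remaining elements. So they are $B$ and $B'$.

Now let $|B\setminus B'|\ge2$ and pick $p\in B\setminus B'$. Write $v_p=\sum_{r\in B'}b_rv_r$, and let $\lambda$ be the $v_p$-coordinate in the basis $B$. Since $\lambda(v_p)=1$, some $r\in B'$ has $b_r\lambda(v_r)\ne0$. Then $r\notin B$, and both $B-p+r$ and $B'-r+p$ are bases. They give a second expression for $Q_B+Q_{B'}$. This proves the claim.

If $B$ and $B-p+r$ are distinct bases, the circuit contained in $B+r$ contains $p$ and $r$. Conversely, if a circuit $T$ contains distinct elements $p$ and $r$, extend $T-r$ to a basis $B$; then $B-p+r$ is a basis too. Therefore $\Delta$ is the set of differences of adjacent elements of $\Q$.
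\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Call a subset of $H\otimes H$ a \emph{clique} if the difference of any two of its distinct elements lies in $\Delta$. By Lemma~\ref{lem:edges}, this notion depends only on $\Q$. By Lemma~\ref{lem:independence}, the set $K_j:=\{q_p:p\in Z_j\}$ has $|Z_j|$ elements, and an element $q_p-q_r$ of $\Delta$ determines the pair $(p,r)$ with $p\sim r$. We claim that the maximal cliques are the translates of the sets $K_j$ and $-K_j$.

Let $K$ be a clique containing $0$. Its other elements lie in $\Delta$. If $q_p-q_r$ and $q_{p'}-q_{r'}$ are two of them, their difference lies in $\Delta$, and Lemma~\ref{lem:independence} forces $p=p'$ or $r=r'$. If any two pairs in a family agree in some coordinate, then all of them agree in the same coordinate. Hence $K$ is contained in $q_p-K_j$ or in $K_j-q_r$ for some $j$.

So every clique lies in a translate of some $K_j$ or $-K_j$. These translates are cliques. None properly contains another, because a nonzero difference determines $j$, and $j$ determines the cardinality. This proves the claim.

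By \eqref{eq:block}, the elements of $t+K_j$, and those of $t-K_j$, add up to $|Z_j|\,t$. Thus $\{\pm q_p:p\in Z\}$ is the union of the maximal cliques whose elements add up to zero.
\end{proof}

\begin{example}
Let $m=2$. If the four vectors are pairwise independent, $\Q$ is the vertex set of an octahedron, and the maximal cliques with sum zero are the two tetrahedra $\pm\{q_1,\dots,q_4\}$. This case will arise from plane quartics, whether smooth or a union of four lines. If there are two blocks, then $\Q=\{\pm q_1\pm q_2\}$ is the vertex set of a parallelogram, and those cliques are $\{\pm q_1\}$ and $\{\pm q_2\}$. This case will arise from hyperelliptic curves of genus $3$.
\end{example}

\section{Gauss fibres and their second fundamental forms}

\subsection{The second fundamental form of the theta divisor}

Let $C$ be a connected nodal curve. The action of $J(C)$ attaches to each $\xi\in V_C$ a vector field $\partial_\xi$ on $P_C$. These fields commute and trivialize the tangent bundle. For a nonzero $\omega\in H^0(C,\omega_C)=V_C^\vee$, put $H_\omega:=\ker\omega\subset V_C$.

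\begin{definition}\label{def:II}
Let $\Theta_\omega(C)$ be the set of points $x\in\Theta(C)\cap P_C$ at which $\Theta(C)$ has a local equation $\theta$ with $d\theta(x)=\omega$. This is the fibre of the Gauss map over $[\omega]$. The \emph{second fundamental form} at such a point is
\[
\II_{x,\omega}(\xi,\xi'):=-(\partial_\xi\partial_{\xi'}\theta)(x),\qquad \xi,\xi'\in H_\omega.
\]
We put $\F_C(\omega):=\{\II_{x,\omega}:x\in\Theta_\omega(C)\}$.
\end{definition}

Any other choice of $\theta$ is $f\theta$ with $f(x)=1$. It gives the same form, because $\theta$, $\partial_\xi\theta$ and $\partial_{\xi'}\theta$ vanish at $x$.

\begin{lemma}\label{lem:product}
The set $\F_C(\omega)$ is empty unless $\omega$ lies in one of the summands $V_{C_i}^\vee$. In that case, restriction to $H_\omega\cap V_{C_i}$ maps $\F_C(\omega)$ onto $\F_{C_i}(\omega)$.
\end{lemma}

\begin{proof}
By (J2), a local equation of $\Theta(C)$ is a product $\prod_j\theta_j$ of local equations of the $\Theta(C_j)$. Its differential is zero where two factors vanish. Where only $\theta_i$ vanishes, $\theta_i$ is itself a local equation, and its differential lies in $V_{C_i}^\vee$. So for $\omega\in V_{C_i}^\vee$ we have
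\[
\Theta_\omega(C)=\Theta_\omega(C_i)\times\prod_{j\ne i}\bigl(P_{C_j}\setminus\Theta(C_j)\bigr),
\]
and both second fundamental forms are computed from $\theta_i$. The factors with $j\ne i$ are nonempty by (J2).
\end{proof}

\subsection{Computation along a Gauss fibre}

In this subsection $C$ has genus $g\ge1$ and no separating nodes. Let $\omega$ be a nonzero section of $\omega_C$ that vanishes at no node. Then $\omega$ vanishes identically on no component, and $\dv\omega$ is a divisor of degree $2g-2$ on the smooth locus. Since $h^0(\mathcal O_C)=1$, we have
\begin{equation}\label{eq:multiple}
H^0\bigl(C,\omega_C(-\dv\omega)\bigr)=k\omega.
\end{equation}
We call $\omega$ \emph{transverse} if moreover $\dv\omega$ is reduced. By Bertini's theorem, a general section of $\omega_C$ is transverse.

Let $Z$ be the set of zeros of $\omega$. For each $p\in Z$ choose a local parameter $z_p$. For $w$ near $p$, let $u_p(w)\in V_C$ be the functional $\eta\mapsto(\eta/dz_p)(w)$, and put
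\[
u_p:=u_p(p),\qquad \mu_p:=\frac{d}{dz_p}\Bigl(\frac{\omega}{dz_p}\Bigr)(p).
\]
Then $u_p$ is a nonzero vector of $H_\omega$ representing $\varphi(p)$, and $\mu_p=0$ if and only if $p$ is a multiple zero of $\omega$.

\begin{proposition}\label{prop:fibre}
The following properties hold.
\begin{enumerate}
\item[(i)] Let $B\subset Z$ be such that $(u_p)_{p\in B}$ is a basis of $H_\omega$. Then $x:=\mathcal O_C(B)$ lies in $\Theta_\omega(C)$, and in this basis $\II_{x,\omega}$ is diagonal with entries $\mu_p$.
\item[(ii)] If $\omega$ is transverse, every point of $\Theta_\omega(C)$ arises as in \textup{(i)}.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), note that $|B|=g-1$ and $H^0(\omega_C(-B))=k\omega$. We first check that $x$ has stable multidegree. Suppose that a connected subcurve $Y\subsetneq C$ contains fewer than $g_Y$ points of $B$. Then some nonzero section of $\omega_Y$ vanishes at these points. Its extension by zero is a section of $\omega_C(-B)$ that vanishes on a component, which is impossible. Hence $x\in P_C$. By Riemann--Roch $h^0(\mathcal O_C(B))=1$, and in (J3) we may take $st=\omega$. So $x\in\Theta_\omega(C)$.

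Let $\theta$ be a local equation at $x$ with $d\theta(x)=\omega$. Consider the Abel map $a(w)=\mathcal O_C(\sum_{p\in B}w_p)$, defined for tuples $w=(w_p)_{p\in B}$ with $w_p$ near $p$. Its derivative in $z_p$ is $u_p(w_p)$. Since $\theta\circ a=0$, we get the identity
\[
\bigl\langle d\theta(a(w)),\,u_p(w_p)\bigr\rangle=0.
\]
Differentiate it in $z_r$, for $r\in B$, and evaluate at $w=(p)_{p\in B}$. Since $\langle\omega,u_p(w_p)\rangle=(\omega/dz_p)(w_p)$, the result is
\[
(\partial_{u_r}\partial_{u_p}\theta)(x)+\delta_{pr}\mu_p=0.
\]
This proves (i).

For (ii), let $L\in\Theta_\omega(C)$. By (J3), $h^0(L)=1$ and we may write $\omega=st$. So the divisor of $s$ is a subset $B\subset Z$ of $g-1$ points, and $L=\mathcal O_C(B)$. As $h^0(\omega_C(-B))=1$, the vectors $u_p$ with $p\in B$ span $H_\omega$, and hence form a basis.
\end{proof}

The \emph{dual} of a nondegenerate symmetric form on $H_\omega$ is its inverse, viewed in $H_\omega\otimes H_\omega$. It equals $\sum v\otimes v$, where $v$ runs over any orthonormal basis.

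\begin{corollary}\label{cor:transverse}
Let $\omega$ be transverse, and put $v_p:=u_p/\sqrt{\mu_p}$ for any choice of square roots. Then $(v_p)_{p\in Z}$ is a self-associated configuration in $H_\omega$. The set $\F_C(\omega)$ is nonempty, its elements are nondegenerate, and their duals form the set $\Q$ of this configuration.
\end{corollary}

\begin{proof}
There are $2g-2=2\dim H_\omega$ vectors $v_p$, and they span $H_\omega$ by \eqref{eq:multiple}. For $\eta\in H^0(C,\omega_C)$, the quotient $\eta^2/\omega$ is a section of $\omega_C$ on $C\setminus Z$. Its residues at the two branches of each node cancel, so the residue theorem gives
\[
0=\sum_{p\in Z}\operatorname{Res}_p\frac{\eta^2}{\omega}=\sum_{p\in Z}\frac{\langle\eta,u_p\rangle^2}{\mu_p}=\sum_{p\in Z}\langle\eta,v_p\rangle^2.
\]
Hence $\sum_pv_p\otimes v_p=0$. By Proposition~\ref{prop:fibre}, the points of $\Theta_\omega(C)$ are the bundles $\mathcal O_C(B)$ with $B$ a basis, and $(v_p)_{p\in B}$ is orthonormal for the form at $\mathcal O_C(B)$. (If $g=1$, the only basis is the empty set.)
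\end{proof}

\section{A Torelli theorem via second fundamental forms}

\subsection{Recovering the canonical model and its distinguished points}

\begin{theorem}\label{thm:section}
Let $C$ be a connected nodal curve of genus $g\ge2$ without separating nodes. For transverse $\omega$, the set $\F_C(\omega)$ determines $\widehat C\cap\PP(H_\omega)$. Consequently, the sets $\F_C(\omega)$ for general $\omega$ determine $\widehat C$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:transverse} and Proposition~\ref{prop:linear}, $\F_C(\omega)$ determines the set of tensors $\pm v_p\otimes v_p$. These determine the set of points $[v_p]=\varphi(p)$ with $p\in Z$, which is $\widehat C\cap\PP(H_\omega)$.

The set $\widehat C$ is connected and spans $\PP_C$, so it has pure dimension $1$. Two projective curves with the same general hyperplane sections are equal. Indeed, a component of one that is not contained in the other meets the other in a finite set, and a general hyperplane meets that component outside this set.
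\end{proof}

\begin{proposition}\label{prop:nodes}
Let $C$ be any connected nodal curve. The points of $\SC$ are the Lie algebras of the one-dimensional stabilizers of the action of $J(C)$ on $\Pbar$.
\end{proposition}

\begin{proof}
For a node $n$, let $\operatorname{res}_n\in V_C$ be the residue at one of its branches. It is zero if $n$ is separating, and it represents $\varphi(n)$ otherwise. By (J1), the stabilizer of a point of $\Pic^{\ud}(C_S)$ is the kernel of $J(C)\to J(C_S)$. Its Lie algebra is the annihilator of $H^0(\omega_{C_S})\subseteq H^0(\omega_C)$, that is, the span of the $\operatorname{res}_n$ with $n\in S$. If this span is a line, it is therefore a point of $\SC$.

Conversely, let $n$ be a nonseparating node, and let $S$ consist of $n$ and the separating nodes of $C_{\{n\}}$. Then $C_S$ has no separating nodes, so it gives an orbit by (J1). A section of $\omega_C$ with zero residue at $n$ is a section of the dualizing sheaf of $C_{\{n\}}$, so it has zero residue at every node of $S$. The Lie algebra of the stabilizer is thus spanned by $\operatorname{res}_n$.
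\end{proof}

\begin{proposition}\label{prop:branch}
Let $C$ be a connected nodal curve of genus $g\ge2$ without separating nodes. Let $y\in\widehat C\setminus\SC$, and let $\omega$ be general in the annihilator $y^\perp\subset H^0(C,\omega_C)$. Then $y\in\BC$ if and only if $\F_C(\omega)$ contains a degenerate form.
\end{proposition}

\begin{proof}
The base scheme of the linear system $y^\perp$ is the fibre $D:=\varphi^{-1}(y)$. It contains no node and is not all of $C$, so it is a divisor on the smooth locus. By Bertini's theorem, $\omega$ vanishes at no node and $\dv\omega=D+D'$, with $D'$ reduced and disjoint from $D$.

If $y\notin\BC$, then $D$ is reduced. So $\omega$ is transverse, and all forms in $\F_C(\omega)$ are nondegenerate by Corollary~\ref{cor:transverse}.

If $y\in\BC$, let $p$ be a multiple point of $D$, so that $\mu_p=0$. A section of $\omega_C$ vanishing at $p$ lies in $y^\perp$, and so vanishes on $D$. If it also vanishes on $D'$, it lies in $k\omega$ by \eqref{eq:multiple}. Hence $u_p$ and the vectors $u_r$ with $r\in D'$ span $H_\omega$. Choose among them a basis containing $u_p$. Proposition~\ref{prop:fibre}(i) gives a form in $\F_C(\omega)$ with $u_p$ in its kernel.
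\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be connected nodal curves, and let $\alpha=(\alpha_G,\alpha_P)\colon A(C)\to A(C')$ be an isomorphism. Then $\rho_{C,C'}(\alpha):=\PP(d_e\alpha_G)$ is an isomorphism $\Can(C)\to\Can(C')$. The maps $\rho_{C,C'}$ respect identities and composition.
\end{theorem}

\begin{proof}
The last assertion is the chain rule. Use $d_e\alpha_G$ to identify $V_C$ with $V_{C'}$. We must show that the two triples are equal. In genus $0$ both are empty, so assume that the genus is positive.

The isomorphism $\alpha$ matches stabilizers, so $\SC=\mathcal S_{\widehat C'}$ by Proposition~\ref{prop:nodes}. It also matches the open orbits, the vector fields $\partial_\xi$ and the local equations of the theta divisors. Hence
\[
\F_C(\omega)=\F_{C'}(\omega)\qquad\text{for all }\omega\ne0.
\]

By Lemma~\ref{lem:product} and Corollary~\ref{cor:transverse}, the closure of $\{\omega:\F_C(\omega)\ne\emptyset\}$ is $\bigcup_iV_{C_i}^\vee$, and its irreducible components are the summands $V_{C_i}^\vee$. The same holds for $C'$. The two direct sum decompositions of $V_C^\vee$ therefore agree, and so do the dual decompositions of $V_C$. After renumbering, $V_{C_i}=V_{C'_i}$ for all $i$. Lemma~\ref{lem:product} now gives $\F_{C_i}(\omega)=\F_{C'_i}(\omega)$ for all nonzero $\omega\in V_{C_i}^\vee$.

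Fix $i$. Intersecting $\SC=\mathcal S_{\widehat C'}$ with $\PP_{C_i}$ gives $\mathcal S_{\widehat C_i}=\mathcal S_{\widehat C'_i}$. If $\dim V_{C_i}=1$, both canonical models are the point $\PP_{C_i}$, and neither has a branch point. If $\dim V_{C_i}\ge2$, Theorem~\ref{thm:section} gives $\widehat C_i=\widehat C'_i$, and then Proposition~\ref{prop:branch} gives $\mathcal B_{\widehat C_i}=\mathcal B_{\widehat C'_i}$. Taking the union over $i$, we conclude that $\Can(C)=\Can(C')$.
\end{proof}

\begin{remark}
A smooth curve of genus at least $2$ is isomorphic to $\widehat C$ if $\BC$ is empty, and is otherwise the double cover of $\widehat C\cong\PP^1$ branched along $\BC$. So the argument includes a proof of the classical Torelli theorem in characteristic zero.
\end{remark}

\end{document}
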